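\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newcommand{\C}{\mathbb C}
\newcommand{\bT}{\mathbf T}
\newcommand{\bu}{\mathbf u}
\newcommand{\ee}{\mathbf e}
\newcommand{\fs}{\mathfrak s}
\newcommand{\cR}{\mathcal R}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\git}{/\!\!/}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\ch}{ch}
\newtheorem{defn}{Definition}[section]
\newtheorem{lem}[defn]{Lemma}
\newtheorem{thm}[defn]{Theorem}
\newtheorem{prop}[defn]{Proposition}
\newtheorem{cor}[defn]{Corollary}

\begin{document}
\title[Local systems and variation of weights]{Moduli Spaces of Local Systems and Parabolic Higgs Bundles over Smooth Varieties: Variation of the Weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
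Let $U$ be a smooth quasi-projective variety of any dimension and $G$ a connected reductive group. An explicit finite arrangement of subgroups is defined in the torus of eigenvalues of the monodromy at infinity. The $G$-character varieties of $U$, singular or not, are shown to form a locally trivial fibre bundle over each stratum of this arrangement. It follows that the homeomorphism type of a moduli space of parabolic Higgs bundles depends only on the stratum containing its weights.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a smooth complex projective variety, $D$ a divisor with simple normal crossings, and $U=X\setminus D$. When $X$ is a curve, Mehta and Seshadri \cite{MS} described the unitary representations of $\pi_1(U)$ by parabolic bundles, and Simpson \cite{S1} described the complex ones by parabolic Higgs bundles. In both cases the parabolic weights govern the eigenvalues of the monodromy around $D$.

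The topology of the moduli space of parabolic bundles changes when the weights cross a wall. Boden and Yokogawa \cite{BY} discovered that, in rank two, the Betti numbers of the Higgs moduli space $\cN_\alpha$ are the same in every chamber, and they conjectured the same for its diffeomorphism type. Nakajima \cite{Na} proved this in rank two. For $GL_r$ and generic eigenvalues on a curve, the phenomenon is now well understood. Hausel, Letellier and Rodriguez-Villegas \cite{HLR} showed that the $E$-polynomial does not depend on the eigenvalues, and Komyo \cite{Kom} studied the same question for mixed Hodge numbers by means of moduli of connections. Mellit \cite{Me} computed the Betti numbers, and Ballandras \cite{Ba} used the analytic theory of \cite{Ko,Na,BB} to construct diffeomorphisms between such spaces.

These results concern smooth moduli spaces over curves. In higher dimension, what is known is that various loci are unions of torsion cosets: the cohomology jump loci in rank one \cite{BW}, and the Zariski closure of the set of eigenvalues which occur \cite{EK,BLW,BBT}. The proofs use arithmetic or transcendence, and do not describe how the moduli space itself varies.

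We show that the phenomenon found by Boden and Yokogawa holds in every dimension, for every connected reductive group, and for all complex eigenvalues, generic or not. We write down a finite list of multiplicative relations among the eigenvalues. They record coincidences of eigenvalues, the determinants of possible local subsystems, and the determinants of eigenspaces along the components of $D$. The main result, Theorem \ref{main}, says that \emph{the character varieties form a locally trivial fibre bundle over each connected set of eigenvalues satisfying exactly the same relations from this list.} Thus there are no hidden walls. Along such a set no component appears or escapes to infinity, and the singularities keep their topological type.

As consequences, the mixed Hodge numbers, the number of rigid local systems, and the solvability of the Deligne--Simpson problem are constant along these sets. So is the homeomorphism type of $\cN_\alpha$. This extends the conjecture of \cite{BY} to weights lying on walls and to varieties of any dimension.

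The idea of the proof is as follows. Any algebraic family is locally trivial away from some proper subvariety of its base \cite{Ve}, but one has no control over that subvariety. Using Deligne's extensions \cite{De}, we give the family of character varieties a second algebraic structure, in which the parameters are the \emph{logarithms} of the eigenvalues. A given set of eigenvalues has a Zariski dense set of logarithms, related by the classical Schlesinger transformations, so one of them misses the bad subvariety. The work is to fit all these extensions into a single family of finite type, and the relations on our list are what make this possible. Playing the two algebraic structures against each other is an idea of Simpson, used also in \cite{BW,BLW,BBT}.

The walls and strata are defined in \S 2. In \S\S 3.1 and 3.2 we construct the extensions and show that they are semistable with vanishing Chern classes, and in \S 3.3 we assemble them into an algebraic family. The main theorem is proved in \S 4.1. It is applied to local systems in \S 4.2 and to Higgs bundles in \S 4.3, the only place where harmonic metrics enter.

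\section{Definitions and Preliminary Results}

\subsection{Two moduli spaces}

Let $X$ be connected, let $D_1,\dots,D_n$ be the components of $D$, and let $\gamma_i\in\pi_1(U)$ be a meridian of $D_i$, which is well defined up to conjugacy. Let $G$ be a connected complex reductive group with maximal torus $T$ and Weyl group $W$, and put $\bT=T^n$. We write $g=g_{ss}g_u$ for the Jordan decomposition and $\ee(x)=\exp(2\pi\sqrt{-1}\,x)$. Varieties and analytic spaces carry their reduced structure, and may be reducible or empty.

\begin{defn}
The representation variety and the character variety are
\begin{align*}
\cR&=\{(\rho,s)\in\Hom(\pi_1(U),G)\times\bT\mid \rho(\gamma_i)_{ss}\text{ is conjugate to }s_i\text{ for all }i\},\\
\cM&=\cR\git G.
\end{align*}
\end{defn}

Both are affine varieties over $\bT$, and we denote their fibres by $\cR_s$ and $\cM_s$. A representation is \emph{irreducible} if its image lies in no proper parabolic subgroup. Equivalently, its orbit is closed and its stabilizer is finite modulo the centre \cite{Ri}.

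If $\dim X>2$, passing to a general complete intersection surface changes neither $\pi_1(U)$ nor the classes $\gamma_i$ \cite[Part II]{GM}. It therefore changes neither $\cR$ nor $\cM$. We make this replacement, and assume until \S 4.3 that $\dim X\le2$.

\subsection{Walls and strata}

Call a subgroup of $G$ \emph{special} if it is the centralizer of an element of $T$. There are finitely many special subgroups. Each is reductive, possibly disconnected, and its centre $Z(H)$ lies in $T$.

Let $K\subset(\C^*)^n$ be the image of $\Hom(\pi_1(U),\C^*)$ under evaluation on the meridians. The exact sequence $H^1(U,\C)\to\C^n\to H^2(X,\C)$ shows that
\begin{equation}\label{lieK}
\operatorname{Lie}K=\Big\{a\in\C^n\ \Big|\ \sum a_i[D_i]=0\text{ in }H^2(X,\C)\Big\}.
\end{equation}
If $X$ is a surface and $x$ is a node of $D$ on $D_i$, let $D_{j(x)}$ be the other component through $x$.

\begin{defn}\label{walls}
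A wall is a closed subgroup of $\bT$ of one of the following kinds.
\begin{enumerate}
\item[(i)] Given an index $i$ and a special subgroup $H$, the set of $s$ with $s_i\in Z(H)$.
\item[(ii)] Given a parabolic subgroup $P\supset T$, possibly $G$ itself, and $w_1,\dots,w_n\in W$, the set of $s$ with
$$\big(\chi(w_1s_1),\dots,\chi(w_ns_n)\big)\in K$$
for every character $\chi$ of $P$.
\item[(iii)] Suppose $X$ is a surface. Given special subgroups $H_1,\dots,H_n$, an index $i$, and for each node $x\in D_i$ an element $g_x\in G$ with $g_xZ(H_{j(x)})g_x^{-1}\subset H_i$, the set of $s\in\prod_kZ(H_k)$ with
$$\chi(s_i)^{D_i\cdot D_i}\prod_{x\in D_i}\chi(g_xs_{j(x)}g_x^{-1})=1$$
for every character $\chi$ of $H_i$.
\end{enumerate}
A stratum is a connected component of the set of all points of $\bT$ lying on a given collection of walls and on no others.
\end{defn}

There are only finitely many walls. This is clear for (i) and (ii). In (iii), the possible $g_x$ form a variety, and the induced homomorphism of diagonalizable groups $Z(H_{j(x)})\to H_i/[H_i,H_i]$ is constant on each of its connected components.

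\medskip\noindent{\it Remark.}
For $G=GL_r$, a wall of type (i) says that certain eigenvalues of $s_i$ coincide. If $X$ is a curve, a wall of type (ii) is cut out by the familiar resonance relations: choose $k$ eigenvalues at each puncture, and set their total product equal to $1$. In (iii) there is one relation for each eigenvalue $\lambda$ of $s_i$. If $\lambda$ has multiplicity $m$, the relation says that $\lambda^{mD_i\cdot D_i}$, multiplied by $m$ eigenvalues of $s_{j(x)}$ for each node $x\in D_i$, equals $1$.

\medskip\noindent{\it Example.}
Take $G=SL_2$ and $X=\mathbb P^1$, with eigenvalues $\lambda_i^{\pm1}$. The proper walls are $\lambda_i^2=1$ and $\prod\lambda_i^{\pm1}=1$. For $n=3$ they cut the space of real weights into the five chambers of \cite[\S 3.2]{BY}, all of which lie in one stratum. For $n=4$ the fibres $\cM_s$ are cubic surfaces, singular exactly when $s$ lies on a proper wall \cite{Iw}. So none of these walls can be omitted.

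\medskip
From now on fix a stratum $S^\circ$. Its closure $S$ is a component of a closed subgroup of $\bT$, and $S^\circ$ is Zariski open in $S$. We shall repeatedly use the following property:
\begin{equation}\label{key}
\text{a wall which meets $S^\circ$ contains $S$.}
\end{equation}
Choose a torsion point $t=(t_1,\dots,t_n)\in S$ and an integer $N\geq 1$ with $t^N=1$. Let $\fs$ be the Lie algebra of the torus $t^{-1}S$. Then
$$\varepsilon:\fs\longrightarrow S,\qquad\varepsilon(v)=t\,\ee(v),$$
is the universal cover. Its fibres are cosets of a lattice spanning $\fs$ over $\C$, so they are Zariski dense in $\fs$. Put $\fs^\circ=\varepsilon^{-1}(S^\circ)$.

The walls of type (i) ensure that the centralizer $H_i=Z_G(s_i)$ is the same for all $s\in S^\circ$, and that $S\subset\prod Z(H_i)$. Thus $H_i$ fixes $t_i$ and fixes $v_i$ for every $v\in\fs$.

A \emph{Jordan type} $\bu$ is a choice of a unipotent class $[u_i]$ in each $H_i$. There are finitely many. Let $\cR^\bu\subset\cR|_{S^\circ}$ be the set where each $\rho(\gamma_i)$ is conjugate to $s_iu_i$. Let $\overline{\cR}{}^\bu$ be the closed set where each $\rho(\gamma_i)$ lies in the closure of that class, and let $\overline{\cM}{}^\bu$ be its image in $\cM$. Each $\overline{\cR}{}^\bu$ is a union of sets $\cR^{\bu'}$.

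\subsection{Determinant relations}

The next lemma shows that a relation forced by one representation holds along its whole stratum. Fix a faithful representation $V$ of $G$, and write $(a,b)=\Tr_V(ab)$ on $\mathfrak g$.

\begin{lem}\label{relations}
Let $(\rho,s)\in\cR$ with $s\in S^\circ$, and let $v$ be any element of $\fs$.
\begin{enumerate}
\item[(a)] Suppose $\rho$ takes values in a parabolic subgroup $P\supset T$. Choose $w_i\in W$ so that $\rho(\gamma_i)_{ss}$ is $P$-conjugate to $w_is_i$. Then $\sum_id\chi(w_iv_i)[D_i]=0$ for every character $\chi$ of $P$.
\item[(b)] Suppose $X$ is a surface, and fix $i$. For each node $x\in D_i$, choose $g_x$ so that the semisimple parts of the two local monodromies at $x$ are simultaneously conjugate to $(s_i,\,g_xs_{j(x)}g_x^{-1})$. Then
$$(D_i\cdot D_i)(v_i,v_i)+\sum_{x\in D_i}\big(v_i,\Ad(g_x)v_{j(x)}\big)=0.$$
\end{enumerate}
\end{lem}

\begin{proof}
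In (a), each $\chi\circ\rho$ is a character of $\pi_1(U)$, so $s$ lies on the wall of type (ii) given by $P$ and the $w_i$. By (\ref{key}), $\fs$ lies in the Lie algebra of this wall. Now apply (\ref{lieK}).

In (b), the two local monodromies at $x$ commute, so $g_x^{-1}s_ig_x\in H_{j(x)}$. Hence $g_xZ(H_{j(x)})g_x^{-1}$ commutes with $s_i$ and is contained in $H_i$. The $g_x$ therefore define a wall of type (iii), and we claim that $s$ lies on it.

Remove from $D_i$ small discs about its nodes, and consider the boundary of a tubular neighbourhood over what remains. This is a circle bundle contained in $U$. Its fibre $\gamma$ is central in its fundamental group. In its first homology,
$$(D_i\cdot D_i)[\gamma]+\sum_x[\delta_x]=0,$$
where $\delta_x$ is the meridian of $D_{j(x)}$ at $x$ \cite{Mu}. Conjugate $\rho$ so that $\rho(\gamma)_{ss}=s_i$. Then $\rho$ maps the fundamental group of the circle bundle into $H_i$, and $\rho(\delta_x)_{ss}$ is $H_i$-conjugate to $g_xs_{j(x)}g_x^{-1}$. Applying a character $\chi$ of $H_i$ to the homology relation proves the claim.

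By (\ref{key}), it follows that $d\chi$ vanishes on
$$(D_i\cdot D_i)v_i+\sum_x\Ad(g_x)v_{j(x)}\in\mathfrak h_i$$
for every such $\chi$. The linear form $(v_i,\,\cdot\,)$ on $\mathfrak h_i$ is $H_i$-invariant. Since $H_i$ is reductive, it is a complex linear combination of the $d\chi$, and (b) follows.
\end{proof}

\section{An Algebraic Description of the Moduli Spaces over a Stratum}

\subsection{Logarithms and canonical extensions}

Let $v\in\fs^\circ$ and $s=\varepsilon(v)$. If $g\in G$ satisfies $g_{ss}=hs_ih^{-1}$, set
\begin{equation}\label{log}
a_i(g,v)=ht_ih^{-1},\qquad L_i(g,v)=\Ad(h)v_i+\frac{\log g_u}{2\pi\sqrt{-1}}.
\end{equation}
These do not depend on $h$, because $H_i$ fixes $t_i$ and $v_i$. They are equivariant under conjugation, they commute, and
$$g=a_i\,\ee(L_i),\qquad g^N=\ee(NL_i).$$

\begin{lem}\label{holo}
\begin{enumerate}
\item[(a)] $L_i(g,v)$ is fixed by the centralizer of $g$. If $g$ and $g'$ commute, then so do $L_i(g,v)$ and $L_j(g',v)$.
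\item[(b)] $L_i$ is holomorphic on the space of pairs $(g,v)$ where it is defined.
\end{enumerate}
\end{lem}

\begin{proof}
The first assertion follows from equivariance. If $g'$ commutes with $g$, it shows that $\exp(\C L_i(g,v))$ centralizes $g'$, and hence fixes $L_j(g',v)$.

For (b), work near a pair $(g_0,v_0)$ with $(g_0)_{ss}=\varepsilon(v_0)_i$. The map $G\times H_i\to G$, $(h,k)\mapsto hkh^{-1}$, is a submersion at $(1,g_0)$, since $1-\Ad(g_0)$ is invertible on $\mathfrak g/\mathfrak h_i$. So $g=hkh^{-1}$ with $h$ and $k$ holomorphic in $g$, and $k$ close to $g_0$. Then $k_{ss}$ is $H_i$-conjugate to an element of $T$ close to $\varepsilon(v_0)_i$. That element equals $w\,\varepsilon(v)_i$ for some $w\in W$, and by closeness $w$ fixes $\varepsilon(v_0)_i$. Thus $w$ is represented in $H_i$. As $\varepsilon(v)_i$ is central in $H_i$, we get $k_{ss}=\varepsilon(v)_i$. Every term in (\ref{log}) is therefore holomorphic.
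\end{proof}

To absorb the torsion elements $a_i$, we pass to a Kawamata cover \cite[Theorem 1-1-1]{KMM}. This is a finite Galois cover $\pi:Y\to X$, with group $\Gamma$ and with $Y$ smooth and connected, which is branched along a simple normal crossing divisor $D+D'$. It satisfies $\pi^*D_i=N\Delta_i$, where each $\Delta_i$ is smooth and $\Delta=\sum\Delta_i$ has normal crossings.

If $X$ is a curve, put $C=X$. If it is a surface, let $C$ be a general very ample curve. In either case
\begin{equation}\label{lef}
\pi_1\big(C\setminus(D\cup D')\big)\longrightarrow\pi_1\big(X\setminus(D\cup D')\big)
\end{equation}
is surjective, and $B=\pi^{-1}(C)$ is a smooth connected curve. Choose a base point $y\in B$ lying over $C\setminus(D\cup D')$. Our sign convention is that $d-A\,dw/w$ has monodromy $\ee(A)$. We call $A$, the negative of the residue, the \emph{exponent}.

Let $\rho\in\cR_{\varepsilon(v)}$, and pull the associated flat $G$-bundle back to $Y\setminus\Delta$. Near a point of $\Delta$, let $w_k=0$ be the one or two branches of $\Delta$. Apply (\ref{log}) to the local monodromies of $\rho$ about the corresponding branches of $D$. By Lemma \ref{holo}(a), this gives commuting flat sections $L_k$ of the adjoint bundle. The connection $\nabla+N\sum L_k\,dw_k/w_k$ is then flat with trivial monodromy. We use its flat sections to extend the bundle across $\Delta$. In the resulting trivialization the $L_k$ are constant and
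\begin{equation}\label{normal}
\nabla=d-N\sum_kL_k\frac{dw_k}{w_k}.
\end{equation}
Multiplying $w_k$ by a unit, or adding a term $L_k\,dw_k/w_k$ where $w_k$ does not vanish, changes the auxiliary connection by a holomorphic form. So the local extensions agree. They define a $\Gamma$-equivariant $G$-bundle with logarithmic connection on $Y$, which we call the \emph{canonical extension} of $(\rho,v)$.

The same construction applies on $B$ to any representation of $\pi_1(C\setminus D)$ whose monodromy about each point of $C\cap D_i$ has semisimple part conjugate to $\varepsilon(v)_i$. It commutes with restriction from $Y$ to $B$. We now characterize these extensions on $B$ by algebraic conditions.

For $b\in B\cap\Delta$, the stabilizer $\Gamma_b$ is cyclic of order $N$. Let $\sigma_b$ be the generator which acts on a suitable coordinate by $w\mapsto\zeta^{-1}w$, where $\zeta=\ee(1/N)$.

\begin{defn}
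Let $v\in\fs$. A $\Gamma$-equivariant $G$-bundle on $B$, with an invariant connection having logarithmic poles on $B\cap\Delta$, has type $v$ if the following hold.
\begin{enumerate}
\item[(i)] At points outside $\Delta$, the stabilizers act trivially on the fibres.
\item[(ii)] If $b\in B\cap\Delta_i$, if $a$ is the action of $\sigma_b$ on the fibre, and if $A$ is the exponent at $b$, then $(a,A_{ss})$ is conjugate to $(t_i,Nv_i)$.
\end{enumerate}
\end{defn}

By (i), such a connection descends to a flat bundle on $C\setminus D$. Its monodromy will always mean that of the descended bundle.

\begin{lem}\label{unique}
For $v\in\fs^\circ$, the connections of type $v$ are exactly the canonical extensions on $B$ formed with $v$.
\end{lem}

\begin{proof}
Suppose that $\sigma_b$ acts by a constant $a$ in a local trivialization and that $\nabla=d-A\,dw/w$ with $A$ constant. Then the monodromy downstairs is $a\,\ee(A/N)$. In the trivialization (\ref{normal}), $\sigma_b$ does act by a constant, since it preserves the auxiliary connection. Comparing with $g=a_i\ee(L_i)$ gives $(a,A)=(a_i,NL_i)$. So canonical extensions have type $v$.

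Conversely, take a connection of type $v$. Trivialize it near $b\in\Delta_i$ so that $\sigma_b$ acts by $t_i$ and
$$\nabla=d-\sum_{k\ge0}A_kw^k\,\frac{dw}{w},\qquad(A_0)_{ss}=Nv_i.$$
Invariance says that $A_k$ lies in the $\zeta^{-k}$-eigenspace of $\Ad(t_i)$. We claim that $k-\ad A_0$ is invertible on this eigenspace for $k>0$. If not, some root $\beta$ satisfies $\beta(t_i)=\zeta^{-k}$ and $N\,d\beta(v_i)=k$. Then $\beta(\varepsilon(v)_i)=1$, so $\beta$ is a root of $H_i$. But $H_i$ fixes $v_i$, so $d\beta(v_i)=0$, a contradiction.

The terms with $k>0$ can therefore be removed one at a time by equivariant gauge transformations. Their formal product converges, because in $V$ it solves a linear differential equation with a simple pole. The monodromy is now $g=t_i\,\ee(A_0/N)$. Its semisimple part is $\varepsilon(v)_i$, and $L_i(g,v)=A_0/N$. So the extension is canonical.
\end{proof}

\subsection{Semistability and Chern classes}

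For $v\in\fs^\circ$ and $\rho\in\cR_{\varepsilon(v)}$, let $E_{\rho,v}$ be the vector bundle on $Y$ associated to the canonical extension and the representation $V$. A logarithmic connection is \emph{semistable} if the slope inequality holds for all invariant subsheaves. The following proposition holds however large $v$ may be.

\begin{prop}\label{bounded}
\begin{enumerate}
\item[(a)] The connection $E_{\rho,v}|_B$ is semistable of degree zero.
\item[(b)] If $X$ is a surface, then $E_{\rho,v}$ has vanishing rational Chern classes, and it is slope semistable as a connection with respect to the ample divisor $B$.
\end{enumerate}
\end{prop}

\begin{proof}
Suppose first that $\rho$ takes values in a parabolic subgroup $P$, which we may assume contains $T$. Choose $w_i$ as in Lemma \ref{relations}(a). In (\ref{log}) we can then take $h\in Pw_i$, so that $L_i\in\operatorname{Lie}P$. Hence the canonical extension is induced from a $P$-bundle with connection. A character $\chi$ of $P$ gives a line bundle $\mathcal L_\chi$ whose exponent along $\Delta_i$ is $N\,d\chi(w_iv_i)$. By the residue theorem and Lemma \ref{relations}(a),
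\begin{equation}\label{cone}
c_1(\mathcal L_\chi)=\pi^*\sum_id\chi(w_iv_i)[D_i]=0\quad\text{in }H^2(Y,\C).
\end{equation}
Taking $P=G$ and $\chi=\det V$ gives $c_1(E_{\rho,v})=0$.

If $E_{\rho,v}|_B$ is not semistable, let $F$ be its maximal destabilizing subconnection, of rank $k$. By uniqueness $F$ is $\Gamma$-invariant, so $\det F$ corresponds to a $\rho$-invariant line $\ell\subset\Lambda^kV$. We use the following fact from invariant theory. There are a parabolic subgroup $P$ containing the stabilizer of $\ell$, a $P$-submodule of $\Lambda^kV$ containing $\ell$, and a homogeneous polynomial $f$ of degree $m>0$ on this submodule, such that $f$ is $P$-semi-invariant and is not zero on $\ell$. If $\ell$ is not in the null cone, take $P=G$. Otherwise take Kempf's optimal parabolic subgroup \cite{Ke} and apply \cite[Proposition 1.12]{RR}.

Now $\rho$ takes values in $P$, and $f$ gives a nonzero map $(\det F)^{\otimes m}\to\mathcal L_\chi|_B$ for some character $\chi$ of $P$. By (\ref{cone}) we get $\deg F\le0$. This contradiction proves (a).

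For (b), use the residue formula for Chern classes \cite{Oh}, \cite[Appendix B]{EV}. If $A_i$ denotes the exponent along $\Delta_i$, it reads
$$2\ch_2(E)=\sum_i(\Delta_i\cdot\Delta_i)\Tr(A_i^2)+2\sum_{i<j}\ \sum_{z\in\Delta_i\cap\Delta_j}\Tr\big(A_i(z)A_j(z)\big).$$
Here $\Delta_i\cdot\Delta_i=|\Gamma|(D_i\cdot D_i)/N^2$, and there are $|\Gamma|/N^2$ points over each node of $D$. The two exponents at a node commute, so their nilpotent parts do not contribute to the traces. Counting each node once from each of its branches, we obtain
$$2\ch_2(E_{\rho,v})=|\Gamma|\sum_i\Big[(D_i\cdot D_i)(v_i,v_i)+\sum_{x\in D_i}\big(v_i,\Ad(g_x)v_{j(x)}\big)\Big].$$
This vanishes by Lemma \ref{relations}(b).

Finally, a saturated invariant subsheaf $F\subset E_{\rho,v}$ is locally free, and restricts to an invariant subsheaf of $E_{\rho,v}|_B$. By (a), $c_1(F)\cdot B\le0$.
\end{proof}

\subsection{The algebraic family}

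We need four results of Simpson \cite{S3}. The first three are proved there for modules over a sheaf of rings of differential operators, and so apply to logarithmic connections.
\begin{enumerate}
\item[(1)] Slope semistable integrable logarithmic connections on $(Y,\Delta)$ with a fixed Hilbert polynomial form a bounded family (\S 3).
\item[(2)] Semistable logarithmic connections $E$ of degree zero on $(B,B\cap\Delta)$, together with a frame $E_y\simeq V$, have a quasi-projective fine moduli scheme $Q$. It has a good quotient by $GL(V)$ (Theorem 4.10).
\item[(3)] The analytic space of $Q$ represents the corresponding functor of analytic families (\S 5).
\item[(4)] A good quotient is a universal categorical quotient in the category of analytic spaces (\S 5).
\end{enumerate}

\begin{prop}\label{model}
There are a nonempty Zariski open set $\Omega\subset\fs$ and an algebraic $G$-variety $\cZ$ over $\Omega$, having a good quotient, with the following property. Over $\Omega^\circ=\Omega\cap\fs^\circ$ there are compatible analytic isomorphisms
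$$\cZ|_{\Omega^\circ}\simeq\cR\times_\bT\Omega^\circ,\qquad(\cZ\git G)|_{\Omega^\circ}\simeq\cM\times_\bT\Omega^\circ,$$
the first of which is $G$-equivariant. Under it, each $\cR^\bu$ and the irreducible locus are the restrictions of constructible subsets of $\cZ$.
\end{prop}

\begin{proof}
We begin with a parameter space on the curve $B$. Since $GL(V)/G$ is affine, there are a representation $\mathsf T$ of $GL(V)$ and a vector $\tau\in\mathsf T$ with stabilizer $G$ and closed orbit. Let $Q'$ parametrize the points $E$ of $Q$ together with
\begin{itemize}
\item a horizontal section $\tilde\tau$ of the associated bundle $\mathsf T(E)$ with $\tilde\tau(y)=\tau$;
\item a lift of the action of $\Gamma$ to $E$ preserving $\nabla$ and $\tilde\tau$.
\end{itemize}
These data are sections of vector bundles on $B$ subject to closed conditions, so $Q'$ is affine and of finite type over $Q$. Away from $\Delta$, parallel transport shows that $\tilde\tau$ takes values in the orbit of $\tau$. As that orbit is closed, the same holds on all of $B$. Thus $\tilde\tau$ reduces the structure group of $(E,\nabla)$ to $G$.

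Let $\cZ_C\subset Q'\times\fs$ be the set of pairs $(E,v)$ such that $E$ has type $v$. This set is closed. Indeed, condition (ii) says that $(a,A)$ and $(t_i,Nv_i)$ have the same image in $(G\times\mathfrak g)\git G$. The group $G$ acts on $\cZ_C$ by changing the frame. The map $\cZ_C\to Q\git GL(V)$ is affine and $G$-invariant, so $\cZ_C$ has a good quotient by $G$.

Monodromy gives a holomorphic equivariant map
$$\mu:\cZ_C|_{\fs^\circ}\longrightarrow\Hom(\pi_1(C\setminus D),G)\times\fs^\circ,$$
which is injective by Lemma \ref{unique}. The target contains $\cR\times_\bT\fs^\circ$ as a closed subspace. Over this subspace the canonical extensions form a holomorphic family, by Lemma \ref{holo}(b), and they are semistable of degree zero, by Proposition \ref{bounded}(a). By (3) they define a holomorphic map to $Q$. The $G$-structure and the $\Gamma$-action lift it to $Q'$, by relative GAGA. Hence $\mu$ has a holomorphic inverse over $\cR\times_\bT\fs^\circ$. If $X$ is a curve, we take $\cZ=\cZ_C$ and $\Omega=\fs$.

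Suppose that $X$ is a surface. We must cut out algebraically those connections whose monodromy factors through $\pi_1(U)$. By Proposition \ref{bounded}(b) and (1), there is a family of locally free integrable logarithmic connections on $Y$, parametrized by a scheme of finite type, which contains every $E_{\rho,v}$. Let $\cZ'\subset\cZ_C$ consist of the points whose underlying connection is isomorphic to the restriction of a member of this family. It is $G$-invariant. It is constructible, being the image of a scheme of isomorphisms.

We claim that, over $\fs^\circ$, a point lies in $\cZ'$ if and only if its monodromy $\rho$ factors through $\pi_1(U)$. If $\rho$ factors, then by Lemma \ref{unique} the connection is the restriction of $E_{\rho,v}$. Conversely, suppose that the connection extends to $Y$. A loop in the kernel of (\ref{lef}) lifts to a closed loop in $B$ which is contractible in $Y\setminus\Delta$, so $\rho$ kills it. Thus $\rho$ is a representation of $\pi_1(X\setminus(D\cup D'))$. Every component of $D'$ meets $C$ transversally, and $\rho$ is trivial around the points of $C\cap D'$. So $\rho$ kills the meridians of $D'$, and the claim follows.

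In particular, $\cZ'_v$ is closed for $v\in\fs^\circ$. Since $\cZ'$ is constructible, there is a nonempty Zariski open set $\Omega\subset\fs$ over which each fibre of $\cZ'$ is dense in the corresponding fibre of its Zariski closure. Let $\cZ$ be the restriction of this closure to $\Omega$. Over $\Omega^\circ$ it agrees with $\cZ'$.

In either dimension we now have the first isomorphism, and the second follows from (4). Irreducibility is a condition on the closedness of the orbit and the dimension of the stabilizer, so it is constructible on $\cZ$. Finally, $\rho(\gamma_i)$ is conjugate to $\varepsilon(v)_iu_i$ if and only if the pair $(a,A)$ at a point of $B\cap\Delta_i$ is conjugate to
$$\Big(t_i,\ Nv_i+\frac{N\log u_i}{2\pi\sqrt{-1}}\Big).$$
This condition is constructible as well.
\end{proof}

\section{A Topological Description of the Moduli Spaces over a Stratum}

\subsection{The fibration theorem}

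\begin{thm}\label{main}
Let $U=X\setminus D$ be a smooth connected quasi-projective variety of any dimension, $G$ a connected reductive group, and $S^\circ\subset\bT$ a stratum in the sense of Definition \ref{walls}.
\begin{enumerate}
\item[(a)] The maps $\cR\to\bT$ and $\cM\to\bT$ are locally trivial topological fibre bundles over $S^\circ$.
\item[(b)] The local trivializations of $\cR$ can be chosen to preserve every $\cR^\bu$ and the irreducible locus. Those of $\cM$ can be chosen to preserve the images of these sets.
\item[(c)] If one fibre of $\overline{\cM}{}^\bu\to S^\circ$ is smooth, then all its fibres are smooth, and it is a $C^\infty$ locally trivial bundle. The same holds for $\overline{\cR}{}^\bu$.
\end{enumerate}
\end{thm}

\begin{proof}
A morphism from a complex algebraic variety to an irreducible one is a locally trivial topological fibration over some nonempty Zariski open set \cite[Corollaire 5.1]{Ve}. The trivializations can be made to preserve any given finite collection of constructible subsets. To see this, compactify the morphism, choose a Whitney stratification in which the boundary and the given subsets are unions of strata, and apply Thom's isotopy lemma where all the strata are submersive.

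Apply this to $\cZ\to\Omega$ and $\cZ\git G\to\Omega$, using the constructible sets of Proposition \ref{model} and their images. After shrinking $\Omega$, both families are locally trivial over $\Omega$, compatibly with these sets.

Now let $s$ be \emph{any} point of $S^\circ$. The set $\varepsilon^{-1}(s)$ is Zariski dense in $\fs$, so it contains a point $v\in\Omega$. A small ball about $v$ lies in $\Omega^\circ$, and $\varepsilon$ maps it isomorphically onto a neighbourhood of $s$ in $S^\circ$. By Proposition \ref{model}, the restrictions of $\cR$ and $\cM$ to this neighbourhood are isomorphic to the restrictions of $\cZ$ and $\cZ\git G$ to the ball. This proves (a) and (b).

For (c), let $\mathcal X$ be the constructible subset of $\cZ\git G$, or of $\cZ$, which corresponds to the family in question. Its fibres over $\Omega^\circ$ are closed. As in the proof of Proposition \ref{model}, we may therefore replace it by its closure, after shrinking $\Omega$. The set of $v$ for which the reduced fibre $\mathcal X_v$ is smooth is constructible. By hypothesis it contains $\varepsilon^{-1}(s)\cap\Omega$ for some $s\in S^\circ$, so it is Zariski dense and contains a nonempty open set. Shrinking $\Omega$ again, we may assume that $\mathcal X\to\Omega$ is smooth. By resolution of singularities, we may also assume that $\mathcal X$ is the complement of a relative normal crossing divisor in a smooth proper family. It is then $C^\infty$ locally trivial by Ehresmann's theorem. The argument of the preceding paragraph carries this to every point of $S^\circ$.
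\end{proof}

\noindent{\it Remark.}
The walls depend only on $G$, the group $K$, and the intersection numbers of the $D_i$. For example, if $U$ is the complement of an arrangement of lines in $\mathbb P^2$, compactified by blowing up the multiple points, they are determined by the combinatorics of the arrangement. For a particular $U$ some walls may be superfluous, since the representations which they anticipate need not exist.

\subsection{Consequences for local systems}

Call an irreducible representation $\rho\in\cR^\bu_s$ \emph{rigid} if its class is isolated among the classes of irreducible representations in $\cR^\bu_s$.

\begin{cor}
Fix a stratum $S^\circ$ and a Jordan type $\bu$. Each of the following is independent of $s\in S^\circ$.
\begin{enumerate}
\item[(a)] The existence of a representation, or of an irreducible representation, with $\rho(\gamma_i)$ conjugate to $s_iu_i$ for all $i$.
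\item[(b)] The number of classes of rigid representations with these local monodromies. These classes form an unramified covering of $S^\circ$.
\item[(c)] The mixed Hodge numbers of $H^*_c(\overline{\cM}{}^\bu_s,\mathbb Q)$.
\end{enumerate}
\end{cor}

\begin{proof}
Parts (a) and (b) follow from Theorem \ref{main}(b), since $S^\circ$ is connected. For (c), let $f:\overline{\cM}{}^\bu\to S^\circ$ be the projection. By the theorem, the sheaves $R^kf_!\mathbb Q$ are local systems. Since $f$ is algebraic and $S^\circ$ is smooth, they underlie variations of mixed Hodge structure \cite{Sa}. Their Hodge numbers are therefore constant.
\end{proof}

For $GL_r$ on a punctured projective line, the existence of an irreducible representation in (a) is the Deligne--Simpson problem, for which an explicit criterion is known (see \cite{Sh}). The corollary shows that, for any group and in any dimension, this problem has only finitely many cases, one for each stratum and Jordan type.

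\subsection{The topology of $\cN_\alpha$}

Let $X$ again have any dimension, and take $G=GL_r$. Fix weights $0\le\alpha_{i1}<\alpha_{i2}<\dots<1$ along each $D_i$, with multiplicities $m_{ij}$. Let $s(\alpha)\in\bT$ have eigenvalues $\ee(\alpha_{ij})$ with these multiplicities. Write $\cM^1_s$ for the part of $\cM_s$ where the local monodromies are semisimple, that is, for $\overline{\cM}{}^\bu_s$ with $\bu$ trivial.

Denote by $\cN_\alpha$ the moduli space of semistable parabolic Higgs bundles with these weights, with strongly parabolic Higgs field, and with vanishing parabolic Chern classes. Suppose that the weights lie in $\frac1N\mathbb Z$, and let $Y\to X$ be a Kawamata cover as in \S 3.1. Under the usual dictionary \cite{Bi,NS}, $\cN_\alpha$ is the moduli space of semistable $\Gamma$-equivariant Higgs bundles on $Y$ with vanishing Chern classes, on which the inertia groups act according to $\alpha$ over $D$ and trivially over $D'$. When $\dim X>1$ we consider only rational weights, and take this as the definition. When $X$ is a curve we allow real weights. The degree of the underlying bundle is then $d=-\sum m_{ij}\alpha_{ij}$, and $\cN^0_\alpha$ denotes the space with fixed determinant and trace-free Higgs field.

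The next lemma is a form of the non-abelian Hodge theorem. We derive it from the projective case, in order to have a homeomorphism at the singular points also.

\begin{lem}\label{nah}
For rational weights, $\cN_\alpha$ is homeomorphic to $\cM^1_{s(\alpha)}$.
\end{lem}

\begin{proof}
Choose a simply connected smooth projective variety $\Sigma$ on which $\Gamma$ acts freely \cite{Se}, and put $Y'=(Y\times\Sigma)/\Gamma$. This is a smooth projective variety whose fundamental group is the orbifold fundamental group of $Y/\Gamma$.

Semistable Higgs bundles with vanishing Chern classes are equivalent to local systems, compatibly with pullback \cite{S2}. Those on $Y\times\Sigma$ are therefore pulled back from $Y$. The same is true in families, since $H^1(\Sigma,\mathcal O)=H^0(\Sigma,\Omega^1)=0$. So $\cN_\alpha$ is a union of connected components of the Higgs moduli space of $Y'$. That space is homeomorphic to the character variety of $Y'$ by \cite[\S 7]{S4}. The correspondence preserves the underlying smooth bundle, and hence the action of the inertia groups. It therefore carries $\cN_\alpha$ onto the representations which are trivial around $D'$ and semisimple around $D$ with the prescribed eigenvalues.
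\end{proof}

With the opposite sign convention one obtains $s(\alpha)^{-1}$. This makes no difference below, as the walls are subgroups.

On a curve, the walls in the space of weights are the hyperplanes
\begin{equation}\label{realwall}
d'+\sum_{i,j}m'_{ij}\alpha_{ij}=0.
\end{equation}
Here $d'$ and the $m'_{ij}$ are integers with $0\le m'_{ij}\le m_{ij}$, and $\sum_jm'_{ij}=r'$ for every $i$, where $0<r'<r$.

\begin{thm}\label{higgs}
\begin{enumerate}
\item[(a)] In any dimension, if $\alpha$ and $\alpha'$ are rational and $s(\alpha)$, $s(\alpha')$ lie in the same stratum, then $\cN_\alpha$ and $\cN_{\alpha'}$ are homeomorphic.
\item[(b)] For every $s\in\bT$, unitary or not, $\cM^1_s$ is homeomorphic to $\cN_\alpha$ for some rational weights $\alpha$.
\item[(c)] Let $X$ be a curve with $n\ge1$, and fix the degree and the multiplicities. If $\alpha$ and $\alpha'$ lie on exactly the same hyperplanes {\rm(\ref{realwall})}, then $\cN_\alpha$ is homeomorphic to $\cN_{\alpha'}$, and $\cN^0_\alpha$ is homeomorphic to $\cN^0_{\alpha'}$. If they lie on none, the spaces are diffeomorphic.
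\end{enumerate}
\end{thm}

\begin{proof}
Part (a) follows from Lemma \ref{nah} and Theorem \ref{main}. So does (b), because torsion points are Zariski dense in $S$, and hence every stratum contains one.

For (c), move each of $\alpha$ and $\alpha'$ slightly to a rational point on the same hyperplanes. This does not change the semistability condition or the moduli space. The points $s(\alpha)$ and $s(\alpha')$ lie on the same walls of Definition \ref{walls}. The segment from $\alpha$ to $\alpha'$ stays in every hyperplane (\ref{realwall}) containing its endpoints. Its image in $\bT$ therefore joins $s(\alpha)$ to $s(\alpha')$ inside the intersection of those walls. Hence the two points lie in the same component $S$ of this intersection, and so in the same stratum $S^\circ$. Now apply (a).

The space $\cN^0_\alpha$ corresponds to the representations whose determinant is a given character $\delta$. Put $c_i=\frac1r\sum_jm_{ij}\alpha_{ij}$ for $i>1$, and $c_1=\frac1r(d+\sum_jm_{1j}\alpha_{1j})$. Since $\sum c_i=0$, there is a character $\kappa$ of $\pi_1(U)$ with $\kappa^r=\delta$ and $\kappa(\gamma_i)=\ee(c_i)$. Twisting by $\kappa^{-1}$ gives the $SL_r$-character variety with semisimple local monodromies and eigenvalues $\ee(\alpha_{ij}-c_i)$. The twist does not alter the resonance relations, and $c_i$ is an affine function of $\alpha$. So the preceding argument applies with $G=SL_r$.

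If the weights lie on no hyperplane, these character varieties are smooth \cite{HLR} and the non-abelian Hodge correspondence is a diffeomorphism \cite{Ko,Na}. The last assertion then follows from Theorem \ref{main}(c).
\end{proof}

The last sentence of Theorem \ref{higgs} recovers the conjecture of Boden and Yokogawa in every rank. The remaining assertions show that neither smoothness of the moduli space nor dimension one is needed for its topological form.

\begin{thebibliography}{99}
\small
\bibitem{BBT} B. Bakker, Y. Brunebarbe and J. Tsimerman, \emph{The linear Shafarevich conjecture for quasiprojective varieties and algebraicity of Shafarevich morphisms}, arXiv:2408.16441.
\bibitem{Ba} M. Ballandras, \emph{Intersection cohomology of character varieties for punctured Riemann surfaces}, arXiv:2201.08795.
\bibitem{BB} O. Biquard and P. Boalch, \emph{Wild non-abelian Hodge theory on curves}, Compositio Math. \textbf{140} (2004).
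\bibitem{Bi} I. Biswas, \emph{Parabolic bundles as orbifold bundles}, Duke Math. J. \textbf{88} (1997).
\bibitem{BY} H. U. Boden and K. Yokogawa, \emph{Moduli spaces of parabolic Higgs bundles and parabolic $K(D)$ pairs over smooth curves: I}, Internat. J. Math. \textbf{7} (1996).
\bibitem{BLW} N. Budur, L. A. Lerer and H. Wang, \emph{Absolute sets of rigid local systems}, arXiv:2104.00168.
\bibitem{BW} N. Budur and B. Wang, \emph{Cohomology jump loci of quasi-projective varieties}, Ann. Sci. \'Ecole Norm. Sup. \textbf{48} (2015).
\bibitem{De} P. Deligne, \emph{\'Equations diff\'erentielles \`a points singuliers r\'eguliers}, Lecture Notes in Math. 163, Springer, 1970.
\bibitem{EK} H. Esnault and M. Kerz, \emph{Local systems with quasi-unipotent monodromy at infinity are dense}, arXiv:2101.00487.
\bibitem{EV} H. Esnault and E. Viehweg, \emph{Logarithmic de Rham complexes and vanishing theorems}, Invent. Math. \textbf{86} (1986).
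\bibitem{GM} M. Goresky and R. MacPherson, \emph{Stratified Morse Theory}, Springer, 1988.
\bibitem{HLR} T. Hausel, E. Letellier and F. Rodriguez-Villegas, \emph{Arithmetic harmonic analysis on character and quiver varieties}, Duke Math. J. \textbf{160} (2011).
\bibitem{Iw} K. Iwasaki, \emph{A modular group action on cubic surfaces and the monodromy of the Painlev\'e VI equation}, Proc. Japan Acad. Ser. A \textbf{78} (2002).
\bibitem{KMM} Y. Kawamata, K. Matsuda and K. Matsuki, \emph{Introduction to the minimal model problem}, Adv. Stud. Pure Math. \textbf{10} (1987).
\bibitem{Ke} G. Kempf, \emph{Instability in invariant theory}, Ann. of Math. \textbf{108} (1978).
\bibitem{Kom} A. Komyo, \emph{On the types of the mixed Hodge structures of character varieties}, arXiv:1406.2806.
\bibitem{Ko} H. Konno, \emph{Construction of the moduli space of stable parabolic Higgs bundles on a Riemann surface}, J. Math. Soc. Japan \textbf{45} (1993).
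\bibitem{MS} V. B. Mehta and C. S. Seshadri, \emph{Moduli of vector bundles on curves with parabolic structures}, Math. Ann. \textbf{248} (1980).
\bibitem{Me} A. Mellit, \emph{Poincar\'e polynomials of character varieties, Macdonald polynomials and affine Springer fibers}, Ann. of Math. \textbf{192} (2020).
\bibitem{Mu} D. Mumford, \emph{The topology of normal singularities of an algebraic surface and a criterion for simplicity}, Publ. Math. IH\'ES \textbf{9} (1961).
\bibitem{Na} H. Nakajima, \emph{Hyper-K\"ahler structures on moduli spaces of parabolic Higgs bundles on Riemann surfaces}, in Moduli of Vector Bundles, Dekker, 1996.
\bibitem{NS} B. Nasatyr and B. Steer, \emph{Orbifold Riemann surfaces and the Yang--Mills--Higgs equations}, arXiv:alg-geom/9504015.
\bibitem{Oh} M. Ohtsuki, \emph{A residue formula for Chern classes associated with logarithmic connections}, Tokyo J. Math. \textbf{5} (1982).
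\bibitem{RR} S. Ramanan and A. Ramanathan, \emph{Some remarks on the instability flag}, T\^ohoku Math. J. \textbf{36} (1984).
\bibitem{Ri} R. W. Richardson, \emph{Conjugacy classes of $n$-tuples in Lie algebras and algebraic groups}, Duke Math. J. \textbf{57} (1988).
\bibitem{Sa} M. Saito, \emph{Mixed Hodge modules}, Publ. RIMS \textbf{26} (1990).
\bibitem{Se} J.-P. Serre, \emph{Sur la topologie des vari\'et\'es alg\'ebriques en caract\'eristique $p$}, Symposium Internacional de Topolog\'ia Algebraica, Mexico, 1958.
\bibitem{Sh} C. Shu, \emph{The tame Deligne--Simpson problem}, arXiv:2509.11841.
\bibitem{S1} C. Simpson, \emph{Harmonic bundles on noncompact curves}, J. Amer. Math. Soc. \textbf{3} (1990).
\bibitem{S2} C. Simpson, \emph{Higgs bundles and local systems}, Publ. Math. IH\'ES \textbf{75} (1992).
\bibitem{S3} C. Simpson, \emph{Moduli of representations of the fundamental group of a smooth projective variety I}, Publ. Math. IH\'ES \textbf{79} (1994).
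\bibitem{S4} C. Simpson, \emph{Moduli of representations of the fundamental group of a smooth projective variety II}, Publ. Math. IH\'ES \textbf{80} (1994).
\bibitem{Ve} J.-L. Verdier, \emph{Stratifications de Whitney et th\'eor\`eme de Bertini--Sard}, Invent. Math. \textbf{36} (1976).
\end{thebibliography}

\end{document}
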